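# Two-Loop Anomalous Dimensions in the WF O(N) Model with a Monodromy Defect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wilson–Fisher O(N) model in $4-\epsilon$ dimensions with a monodromy defect, defined by any O(N) matrix without the eigenvalue $+1$. From the two-loop Green's function we obtain the scaling dimensions and bulk-defect OPE coefficients of the leading defect primaries to order $\epsilon^2$, in closed form and for every transverse spin. For the $\mathbb Z_2$ twist we also find the $\epsilon^2$ terms for the five lightest bilinear operators. One of these is the displacement operator, whose dimension comes out as $d-1$. This provides an independent check.

## 1 Introduction and Review

A conformal field theory (CFT) with a global symmetry admits codimension-two defects around which the fields are transformed by a symmetry element. Such a monodromy defect carries its own local operators, with fractional spin under transverse rotations. Their dimensions govern the behavior of the order parameter near a tube of symmetry flux.

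The $\mathbb Z_2$ defect of the 3D Ising model was simulated in [1], and its spectrum was found to first order in $\epsilon=4-d$ in [2, 3]. Söderberg [4] extended the first-order calculation to the Wilson–Fisher (WF) O(N) model. Giombi, Helfenberger, Ji and Khanchandani [5] formulated the problem on $S^1\times H^{d-1}$, solved it at leading order in large $N$, and obtained the $O(\epsilon)$ dimensions of bilinear operators. The inversion formulas of [6, 7] led to the full $O(\epsilon)$ two-point function for general monodromy angle [8].

More recent work treats bootstrap bounds [9], pinning deformations [10] and twists that act on only some of the components [11]. Three-dimensional spectra are now also available from the fuzzy sphere [12–15]. To our knowledge, the $\epsilon$-expansion of these spectra has remained at first order, which is the order used for comparison in [12, 13]. In this paper we compute the next order.

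Let the monodromy matrix have eigenvalues $e^{2\pi i v_a}$, with $0<v_a<1$ and $a=1,\dots,N$. Write $H_x=\Gamma'(x+1)/\Gamma(x+1)+\gamma_E$ for the harmonic numbers, and set

$$t_a=v_a(v_a-1),\quad L_a=\tfrac12\left(H_{v_a-1}+H_{-v_a}\right),\quad w_{ab}=1+2\delta_{ab},\quad m_a=\sum_b w_{ab}t_b. \tag{1.1}$$

For the leading defect primary $\psi^a_s$ of spin $s\in\mathbb Z+v_a$, $s>0$, we find the dimension

$$\begin{aligned}\Delta_{a,s}={}&s+1-\frac\epsilon2+\frac{m_a\,\epsilon}{2s(N+8)}+\frac{\epsilon^2}{2s(N+8)^2}\left[\frac{3(3N+14)}{N+8}m_a-\frac{m_a^2}{4s^2}+Q_a(s)\right]+O(\epsilon^3),\\ Q_a(s)={}&\sum_b w_{ab}\Big\{(N+8)\left[\left(\tfrac32-L_b\right)t_b+\tfrac12\right]+L_bm_b-2W(s,v_a,v_b)\Big\},\end{aligned}\tag{1.2}$$

and the bulk-defect OPE coefficient

$$|c_{a,s}|^2=\frac{\Gamma(\Delta_{a,s})}{\Gamma(1-\frac\epsilon2)\,\Gamma(\Delta_{a,s}+\frac\epsilon2)}\left[1-\frac{2\epsilon^2}{(N+8)^2}\sum_bw_{ab}V(s,v_a,v_b)+O(\epsilon^3)\right].\tag{1.3}$$

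Negative spins follow by complex conjugation. Both $W$ and $V$ come from one function $F$:

$$\begin{aligned}W(s,v,u)&=-\frac{F(s)-F(0)}{s}-\frac{3s}4+\frac{7v^2}4-\frac{11v}{12}+\frac{11}3u(u-1),\\ V(s,v,u)&=\frac1{2s^2}\left[\frac{F(s)-F(0)}s-\frac{F'(s)+F'(0)}2\right],\\ F(x)&=\frac{n(n-1)}2h_1(x)+n\sum_{\alpha\in A_2}h_2(\alpha+x)+\sum_{\alpha\in A_3}h_3(\alpha+x).\end{aligned}\tag{1.4}$$

Here $n=s+1-v$ is a positive integer, and

$$\begin{gathered}h_1(x)=xH_x,\qquad h_2(x)=-\tfrac12x(x-1)H_x,\qquad h_3(x)=\tfrac16(x^3-x)H_x,\\ A_2=(1-v,\ u,\ 1-u),\qquad A_3=(0,\ 1-v,\ u,\ 1-u,\ u-v,\ 1-u-v).\end{gathered}\tag{1.5}$$

Repeated entries of $A_2$ and $A_3$ are counted separately.

For the $\mathbb Z_2$ twist we also compute the dimensions of all products of two spin $\pm\frac12$ operators, see (4.11). In the Ising model, the lightest odd operator and the lightest nontrivial singlet have

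$$\begin{aligned}\Delta_{1/2}&=\frac32-\frac7{12}\epsilon-\frac{41}{1296}\epsilon^2+O(\epsilon^3),\\ \Delta_{S,0}&=3-\frac56\epsilon+\left(\frac29\log2-\frac{19}{648}\right)\epsilon^2+O(\epsilon^3).\end{aligned}\tag{1.6}$$

We use dimensionally regularized perturbation theory. The hyperbolic frame and the free propagators are taken from [5]. The spectral treatment of loops in hyperbolic space follows [16], and a related approach to boundary critical behavior appears in [17]. Computing anomalous dimensions as energy shifts in AdS goes back to [18]. The new ingredients are the two-loop self-energy and the one-loop quartic vertex in the presence of the monodromy.

Section 2 fixes the model and the class of defects. Section 3 derives (1.2) and (1.3) and tests them in several limits. Section 4 treats the bilinear operators, including the displacement operator, and compares with published numerical data. The sums and integrals are evaluated in two appendices.

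## 2 Monodromy Defect in the WF O(N) Model

The bare Lagrangian is

$$\mathcal L=\frac12(\partial_\mu\Phi^j)^2+\frac{\lambda_0}4(\Phi^j\Phi^j)^2 .\tag{2.1}$$

We define

$$D=d-2=2-\epsilon,\qquad C=\frac{\Gamma(D/2)}{4\pi^{d/2}},\qquad g_0=\frac{C\lambda_0}2 .\tag{2.2}$$

In minimal subtraction at unit renormalization scale, the renormalized coupling $g$ and its value at the WF fixed point are [19]

$$g_0=g+\frac{N+8}\epsilon g^2+O(g^3),\qquad g_*=\frac\epsilon{N+8}+\frac{3(3N+14)}{(N+8)^3}\epsilon^2+O(\epsilon^3).\tag{2.3}$$

Using $C/2$ in place of $1/8\pi^2$ is a modification of $\overline{\rm MS}$ type and does not affect (2.3). The bulk field has dimension $\Delta_\phi=D/2+\gamma_\phi$, where $\gamma_\phi=\frac14(N+2)g_*^2+O(\epsilon^3)$.

Let $(r,\theta)$ be polar coordinates transverse to the defect, and let $y\in\mathbb R^D$ run along it. The defect is the condition

$$\Phi(r,\theta+2\pi,y)=U\,\Phi(r,\theta,y),\qquad U\in O(N).\tag{2.4}$$

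We work in a complex orthonormal eigenbasis of $U$, with components $\phi^a$. Complex conjugation maps $v_a$ to $1-v_a$ and reverses the spin, so it suffices to consider positive spins.

**Example 1.** The $\mathbb Z_2$ twist $U=-\mathbb 1$ has all $v_a=\frac12$. A rotation by $2\pi v$ in each of $N/2$ planes has $N/2$ of the $v_a$ equal to $v$ and the others equal to $1-v$.

We hold the $v_a\in(0,1)$ fixed as $\epsilon\to0$, and impose regular boundary conditions on all modes. In the free theory, every nontrivial defect operator that is even in $\Phi$ then has dimension at least $D+2\min_av_a>D$. No coupling localized on the defect is therefore needed.

**Note 1.** An eigenvalue $+1$ would give a spin-zero mode whose square is marginal on the defect. This leads to a defect RG flow, analyzed in [11]. Our results do not cover that case.

## 3 Green's Function

We rescale the flat metric by $r^{-2}$, which gives $S^1\times H^{D+1}$ with unit radii. The Green's function of $\phi^a$ and its conjugate then depends on the relative angle $\theta$ and on the hyperbolic distance $\sigma$, where

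$$\cosh\sigma=\frac{r_1^2+r_2^2+y_{12}^2}{2r_1r_2}.$$

For any kernel $K(\sigma,\theta)$ we define the spectral transform

$$\widetilde K(\mu,s)=\Omega\int_0^\infty d\sigma\,\sinh^D\!\sigma\;\varphi_\mu(\sigma)\int_{-\pi}^\pi d\theta\,e^{-is\theta}K(\sigma,\theta),\qquad \Omega=\frac{2\pi^{(D+1)/2}}{\Gamma(\frac{D+1}2)}.\tag{3.1}$$

Here $\varphi_\mu$ is the radial eigenfunction of the hyperbolic Laplacian with eigenvalue $\mu^2-D^2/4$ and $\varphi_\mu(0)=1$. For $D=2$ it equals $\sinh(\mu\sigma)/(\mu\sinh\sigma)$. The transform turns convolutions into products. In terms of the self-energy $\Sigma_a$, the full propagator is therefore

$$\widetilde G^{\,\rm full}_a(\mu,s)=\frac1{s^2-\mu^2+\Sigma_a(\mu,s)}.\tag{3.2}$$

### 3.1 Green's Function from the Bulk-Defect Expansion

For unit-normalized operators, the bulk-defect expansion contains the term $c_{a,s}e^{is\theta}r^{\Delta_{a,s}-\Delta_\phi}\psi^a_s(y)$. At large $\sigma$, the spin-$s$ part of the bare Green's function thus behaves as

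$$\mathcal N\,C\,|c_{a,s}|^2e^{is\theta}e^{-\Delta_{a,s}\sigma}.\tag{3.3}$$

The factor $\mathcal N=1+O(g^2)$ is the short-distance normalization of the bare field. It does not depend on $U$.

On the other hand, a pole $Z/(\mu_*^2-\mu^2)$ in (3.2) contributes $Ze^{is\theta}\mathcal G_{\mu_*}(\sigma)/2\pi$. Here $\mathcal G_\mu$ is the standard propagator on $H^{D+1}$, which satisfies

$$\mathcal G_\mu(\sigma)\underset{\sigma\to\infty}{\simeq}\frac{\Gamma(\frac D2+\mu)\,e^{-(D/2+\mu)\sigma}}{2\pi^{D/2}\Gamma(1+\mu)},\qquad \mathcal G_\mu(0)=\frac{\Gamma(\frac{1-D}2)}{(4\pi)^{(D+1)/2}}\frac{\Gamma(\mu+\frac D2)}{\Gamma(\mu+1-\frac D2)}.\tag{3.4}$$

The second expression is the dimensionally regularized value. Matching with (3.3) gives

$$\Delta_{a,s}=\frac D2+\mu_*,\qquad |c_{a,s}|^2=\frac Z{\mathcal N}\,\frac{\Gamma(\Delta_{a,s})}{\Gamma(D/2)\Gamma(1+\mu_*)}.\tag{3.5}$$

### 3.2 Green's Function from Feynman Rules

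#### 3.2.1 Tree-Level Diagram

The free propagator of a component with twist $v$ is [2, 5]

$$G_v=\frac1{2\pi}\sum_{s\in\mathbb Z+v}e^{is\theta}\mathcal G_{|s|}(\sigma)\ \overset{d=4}{=}\ \frac1{8\pi^2\sinh\sigma}\sum_{s\in\mathbb Z+v}e^{is\theta-|s|\sigma}.\tag{3.6}$$

Without a defect it reduces to $G_0=C(2\cosh\sigma-2\cos\theta)^{-D/2}$. Near coincident points, $G_v-G_0$ solves the homogeneous field equation and is therefore smooth. We denote its value at coincident points by $C\tau_v/2$.

#### 3.2.2 One-Loop Diagram

The vertex is $2\lambda_0(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$. Since $\tau_v=\tau_{1-v}$, the tadpole is

$$\Sigma_a^{(1)}=g_0\sum_bw_{ab}\tau_b,\qquad \tau_b\equiv\tau_{v_b}=t_b+\epsilon\left[\left(\tfrac32-L_b\right)t_b+\tfrac12\right]+O(\epsilon^2).\tag{3.7}$$

The expansion of $\tau_b$ is derived in appendix A.

**Note 2.** If all $t_b$ are equal, then $m_a=(N+2)v(v-1)$, and the leading term of (3.7) reproduces [4, 5]. If $U$ has blocks with different twists, all of them run in the loop. The fixed-point coupling is then set by $N$, and not by the size of a single block.

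#### 3.2.3 Two-Loop Diagrams

There are two one-particle irreducible diagrams at this order. In the first, the constant (3.7) is inserted into the tadpole loop. It is therefore determined by the derivative $\tau_b'$ of $\tau_b$ with respect to the squared mass, also computed in appendix A:

$$\Sigma_a^{(2,\rm tad)}=g_0^2\sum_{b,c}w_{ab}\,\tau_b'\,w_{bc}\tau_c,\qquad \tau_b'=-\frac1\epsilon+L_b+O(\epsilon).\tag{3.8}$$

The second is the sunset. In terms of the real matrix of free propagators $G$, its kernel is $-2\lambda_0^2\left[G\,{\rm tr}(GG^T)+2GG^TG\right]$. In the eigenbasis of $U$ this gives

$$\Sigma_a^{(2,\rm sun)}=-2g_0^2\sum_bw_{ab}S_{ab},\qquad S_{ab}=\frac4{C^2}\,\widetilde{\left[G_{v_a}|G_{v_b}|^2\right]}(\mu,s).\tag{3.9}$$

Appendix B shows that

$$\begin{gathered}S_{ab}=\frac{\tau_a+2\tau_b}\epsilon+(\mu^2-s^2)\left(\frac1{8\epsilon}+\kappa\right)+\frac{1-s^2}{12}+J(\mu)+O(\epsilon),\\ \frac{1-s^2}{12}+J(s)=W(s,v_a,v_b),\qquad \frac{\partial J}{\partial\mu^2}\bigg|_{\mu=s}=V(s,v_a,v_b)+\frac{11}{24}.\end{gathered}\tag{3.10}$$

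Here $\kappa$ is a pure number whose value will not be needed. The function $J$ is analytic for $|{\rm Re}\,\mu|<s+2$, so the pole of (3.2) near $\mu=s$ is isolated.

To order $g^2$, this pole lies at $\mu_*^2=s^2+\Sigma_a(s,s)$. Put $T=\sum_b\tau_b$. On shell, the coefficient of $-g^2/\epsilon$ in the sum of (3.8) and (3.9) is

$$\big[(N+4)T+4\tau_a\big]+2\big[2T+(N+6)\tau_a\big]=(N+8)(T+2\tau_a).\tag{3.11}$$

This cancels against the coupling counterterm (2.3) inserted in (3.7), with the full $\epsilon$-dependence of the $\tau_b$ retained. What remains is

$$\mu_*^2=s^2+g\sum_bw_{ab}\tau_b+g^2\sum_bw_{ab}\big[L_bm_b-2W(s,v_a,v_b)\big]+\dots\tag{3.12}$$

At the fixed point this becomes $\mu_*^2=s^2+g_*m_a+g_*^2Q_a(s)+O(\epsilon^3)$. Taking the square root gives (1.2).

The residue of the pole is $Z=1+\partial\Sigma_a/\partial\mu^2$. By (3.10),

$$\frac Z{\mathcal N}=1-2g_*^2\sum_bw_{ab}V(s,v_a,v_b)+\kappa'g_*^2+O(\epsilon^3),\tag{3.13}$$

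where $\kappa'$ depends on neither $s$ nor $U$.

We can therefore fix $\kappa'$ in the theory without a defect. There the tadpoles vanish, and the sunset is given by (3.10) with $u=v=0$ and integer $s\geq1$. Equation (1.4) reduces to

$$F(x)=\tfrac12x(x-s)(2x-s)H_x+\tfrac12x(x-2s),\qquad W=-\frac s4,\qquad V=-\frac{H_s}8.\tag{3.14}$$

The exact correlator without a defect is proportional to $(2\cosh\sigma-2\cos\theta)^{-\Delta_\phi}$. Its expansion at large $\sigma$ gives $\Delta_s=\Delta_\phi+s$ and $|c_s|^2=(\Delta_\phi)_s/s!$. By (3.5), this means that to order $\epsilon^2$

$$\mu_*=s+\gamma_\phi,\qquad Z/\mathcal N=1+\gamma_\phi H_s .\tag{3.15}$$

Since $\sum_bw_{ab}=N+2$, equations (3.12)–(3.14) reproduce both relations for every $s$, provided that $\kappa'=0$. This gives (1.3).

**Note 3.** A correction to the conformal curvature coupling would add a constant to $\Sigma_a$, independent of $U$. The agreement with the first relation in (3.15) shows that there is no such correction at this order.

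### 3.3 The $\mathbb Z_2$ Twist and Limiting Cases

For $U=-\mathbb 1$ we have $t_a=-\frac14$ and $L_a=-2\log2$. Equation (1.4) gives

$$\frac{F(s)-F(0)}s=\left(s^2-\tfrac58\right)H_s-\left(s^2-\tfrac14\right)H_{s+1/2}-\tfrac38H_{1/2},$$

and hence

$$\frac{Q(s)}{N+2}=\frac{N+11}8+\frac{3s}2-2\left(s^2-\tfrac14\right)\left(H_{s+1/2}-H_s\right)-\frac34\left(H_s+2\log2\right).\tag{3.16}$$

At $s=\frac12$ the right-hand side equals $(N+5)/8$, and $V=\frac52\log2-2$. Up to $O(\epsilon^3)$,

$$\begin{aligned}\Delta_{1/2}&=\frac{3-\epsilon}2-\frac{N+2}4g_*+\frac{(N+2)(N+8)}{16}g_*^2\\ &=\frac{3-\epsilon}2-\frac{N+2}{4(N+8)}\epsilon+\frac{(N+2)(N^2-20N-104)}{16(N+8)^3}\epsilon^2,\\ |c_{1/2}|^2&=\frac{\Gamma(\Delta_{1/2})}{\Gamma(1-\frac\epsilon2)\Gamma(\Delta_{1/2}+\frac\epsilon2)}\left[1+\frac{(N+2)(4-5\log2)}{(N+8)^2}\epsilon^2\right].\end{aligned}\tag{3.17}$$

**Note 4.** At large spin, (3.16) equals $\frac s2-\frac34\log s+O(1)$. Thus

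$$\Delta_s-s=\Delta_\phi-\frac{(N+2)g_*}{8s}\left(1+3g_*\log s+\dots\right).$$

The general analysis of [6] requires $\Delta_s-s$ to approach $\Delta_\phi$, with the bulk operator $\Phi^2$ contributing a term proportional to $s^{-\Delta_{\Phi^2}/2}$. Since $\Delta_{\Phi^2}=2-6g_*+O(\epsilon^2)$, both the limit and the logarithm agree.

**Note 5.** For equal $t_a=t$ and $N\to\infty$, (3.12) gives $\mu_*^2-s^2=t\epsilon+\frac12(3t+1)\epsilon^2$. This solves the large $N$ gap equation of [5], which to this order reads $\tau+(\mu_*^2-s^2)\tau'=0$.

## 4 Bilinear Operators and the Displacement Operator

Every conformal defect of this kind has a displacement operator of transverse spin one and dimension exactly $d-1$ [20]. For $U=-\mathbb 1$ it is $\psi^j_{1/2}\psi^j_{1/2}$ [2, 5]. Its dimension is $2\Delta_{1/2}$ plus an interaction energy, which comes from diagrams not used in section 3. Computing this energy therefore tests (3.17).

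We treat all products $\psi^i_{\pm1/2}\psi^j_{\pm1/2}$ together. Let $S$, $T$ and $A$ denote the singlet, symmetric traceless and antisymmetric representations of O(N). The products of non-negative spin are

$$(X,\ell)=(S,1),\ (T,1),\ (S,0),\ (T,0),\ (A,0),$$

where $\ell$ is the total transverse spin. Each occurs once among the free operators of this dimension, so there is no mixing. We write $\Delta_{X,\ell}=2\Delta_{1/2}+\gamma_{X,\ell}$.

At one loop, the vertex receives the correction

$$-\lambda_0^2\,G_{1/2}^2\left[2(N+4)\delta_{ij}\delta_{kl}+4\delta_{ik}\delta_{jl}+4\delta_{il}\delta_{jk}\right]$$

in the channel $(ij)(kl)$, and similarly in the two crossed channels. After projecting onto $X$, the contact vertex has the coefficient $2\lambda_0k$. The direct bubble has $-2\lambda_0^2k^2$, and the crossed bubbles have $-2\lambda_0^2p$ and $-2\lambda_0^2\eta p$, where

$$(k,p,\eta)=\begin{cases}(N+2,\ 3N+6,\ +1)&X=S,\\ (2,\ N+6,\ +1)&X=T,\\ (0,\ N+2,\ -1)&X=A.\end{cases}\tag{4.1}$$

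The direct bubble carries $S^1$ momentum $\ell$. The crossed bubbles carry momenta $0$ and $1-\ell$ respectively. By (B.1), (B.2) and (B.5), a bubble of momentum $j\geq0$ has the transform

$$\frac2C\,\widetilde{G_{1/2}^2}(\mu,j)=\frac1\epsilon+B_j(\mu)+O(\epsilon),\qquad B_j(\mu)={\rm FP}\!\int_0^\infty\! d\sigma\,\frac{\sinh\mu\sigma}{\mu\sinh\sigma}\,e^{-j\sigma}\left(j+\frac1{\sinh\sigma}\right).\tag{4.2}$$

The finite part FP is defined in appendix B. The term $1/\epsilon$ does not depend on $\mu$, so it acts as a contact vertex. Because $k^2+(1+\eta)p=(N+8)k$, it cancels against the counterterm (2.3).

### 4.1 Contact Diagram

Use global coordinates on $H^{D+1}$, with radial coordinate $\varrho$. The normalized one-particle wave function $f$ of a primary of dimension $\Delta$ satisfies

$$|f|^2=\frac{\Gamma(\Delta)}{4\pi^{d/2}\Gamma(\Delta+1-\frac D2)}\cosh^{-2\Delta}\varrho .$$

The first-order energy shift is $2\lambda_0kr_\ell\int\sqrt{\det g_{\mu\nu}}\,|f|^4$, integrated over a time slice. Here $r_0=1$, while $r_1=\frac12$ accounts for identical modes. The integral is a beta function, and the shift equals $r_\ell kg\,\omega$ with

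$$\omega=\frac{2\,\Gamma(\Delta)^2\,\Gamma(2\Delta-\frac D2)}{\Gamma(\frac D2)\,\Gamma(\Delta+1-\frac D2)^2\,\Gamma(2\Delta)}=1+\frac{N+2}4g+(2\log2-1)\epsilon+O(\epsilon^2).\tag{4.3}$$

Tadpoles on the external legs are constant mass shifts. They have been included by using the one-loop value of $\Delta=\Delta_{1/2}$.

### 4.2 Direct Bubble

In the direct channel, the bubble multiplies the conformal partial wave amplitude of the contact diagram by $-kgB_\ell(\mu)$ [16]. At $d=4$ the operators of interest correspond to $\mu=2$. Put $x=2-\mu$. Separating the leading exponential at large $\sigma$ in (4.2) gives

$$\begin{aligned}\mu B_0&=\frac2x+{\rm FP}\!\int_0^\infty\! d\sigma\,(2\coth\sigma-2)+O(x)=\frac2x+O(x),\\ \mu B_1&=\frac1x+{\rm FP}\!\int_0^\infty\! d\sigma\left(e^{-2\sigma}-2e^{-\sigma}+\frac2{\sinh\sigma}\right)+O(x)=\frac1x+4\log2-\frac32+O(x).\end{aligned}\tag{4.4}$$

Therefore

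$$B_\ell=\frac{r_\ell}x+b_\ell+O(x),\qquad b_0=\frac12,\qquad b_1=2\log2-\frac12 .\tag{4.5}$$

An operator with interaction energy $\gamma$ appears in the amplitude as a pole

$$\frac a{x+\gamma}=\frac ax-\frac{a\gamma}{x^2}+\frac{a\gamma^2}{x^3}-\dots$$

Expand $a=a^{(0)}+a^{(1)}+\dots$ and $\gamma=\gamma^{(1)}+\gamma^{(2)}+\dots$, where $\gamma^{(1)}=r_\ell kg$. The contact diagram has the singular part $-a^{(0)}\gamma^{(1)}/x^2+a^{(1)}/x$. We multiply it by $-kgB_\ell=-\gamma^{(1)}/x-kgb_\ell+O(x)$. The triple pole then has the required coefficient. In the double pole the terms containing $a^{(1)}$ match, and the rest gives

$$\gamma^{(2)}_{\rm direct}=-r_\ell k^2g^2b_\ell .\tag{4.6}$$

### 4.3 Crossed Bubbles

These diagrams are two-particle irreducible in the direct channel, so they contribute through their expectation values. Relative to the contact term, each gives the average of $B_j(i\nu)$ over the spectral decomposition of the static density $|f|^2\propto\cosh^{-3}\varrho$ on $H^3$.

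The static radial eigenfunctions on $H^3$ are the Legendre functions $P_{-1/2+i\nu/2}(\cosh2\varrho)$. Their Plancherel measure is proportional to $\nu\tanh(\pi\nu/2)\,d\nu$. The Mehler–Fock transform of the density is

$$\int_1^\infty dz\,(1+z)^{-3/2}P_{-1/2+i\nu/2}(z)\ \propto\ \left|\Gamma\!\left(1+\tfrac{i\nu}2\right)\right|^2\ \propto\ \frac\nu{\sinh(\pi\nu/2)} .$$

Squaring this and multiplying by the measure gives the normalized weight $8\nu^3/\sinh\pi\nu$ on $\nu>0$. Differentiating $\int_0^\infty d\nu\,\sin(\nu\sigma)/\sinh\pi\nu=\frac12\tanh\frac\sigma2$ twice, we find

$$\int_0^\infty d\nu\,\frac{8\nu^3}{\sinh\pi\nu}\,\frac{\sin\nu\sigma}\nu=2\xi(1-\xi^2),\qquad \xi=\tanh\frac\sigma2 .\tag{4.7}$$

The averages of $B_0$ and $B_1$ are then elementary:

$$\bar b_0={\rm FP}\!\int_0^1\frac{d\xi}\xi(1-\xi^2)^2=2\log2-\frac34,\tag{4.8}$$

$$\bar b_1={\rm FP}\!\int_0^1\frac{d\xi}\xi(1-\xi)^2(1+2\xi-\xi^2)=2\log2-\frac{11}{12}.\tag{4.9}$$

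### 4.4 Dimensions

Adding the three contributions gives

$$\gamma_{X,\ell}=r_\ell\left\{kg\,\omega-g^2\left[k^2b_\ell+p\left(\bar b_0+\eta\,\bar b_{1-\ell}\right)\right]\right\}.\tag{4.10}$$

At the fixed point we may set $\epsilon=(N+8)g_*$ in $\omega$. Up to $O(\epsilon^3)$, with $g_*$ from (2.3),

$$\begin{aligned}\gamma_{S,1}&=\frac{N+2}2g_*-\frac{(N+2)(N+8)}8g_*^2,\\ \gamma_{T,1}&=g_*-2g_*^2,\\ \gamma_{S,0}&=(N+2)g_*+(N+2)\left[2(N+2)\log2-\frac{5N+14}4\right]g_*^2,\\ \gamma_{T,0}&=2g_*+\left(8\log2+\frac N6-7\right)g_*^2,\\ \gamma_{A,0}&=-\frac{N+2}6g_*^2 .\end{aligned}\tag{4.11}$$

The first-order terms agree with [2, 12]. Combining the first line with (3.17), we obtain

$$\Delta_{S,1}=2\Delta_{1/2}+\gamma_{S,1}=3-\epsilon+O(\epsilon^3)\tag{4.12}$$

for every $N$. This is the protected value $d-1$, which was not used anywhere in the calculation. Setting $N=1$ in (3.17) and in the third line of (4.11) gives (1.6).

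The table shows the truncated series at $\epsilon=1$, without resummation, next to published three-dimensional values.

| $N$ | Operator | $O(\epsilon)$ | $O(\epsilon^2)$ | Fuzzy sphere [12] | Monte Carlo [1] |
|---|---|---|---|---|---|
| 1 | $\psi_{1/2}$ | 0.917 | 0.885 | 0.91(2) | 0.9187(6) |
| 1 | $\psi_{3/2}$ | 1.972 | 1.965 | 1.94(2) | 1.99(5) |
| 1 | $(S,0)$ | 2.167 | 2.291 | 2.31(3) | 2.27(1) |
| 2 | $\psi_{1/2}$ | 0.900 | 0.865 | 0.89(1) | |
| 2 | $\psi_{3/2}$ | 1.967 | 1.960 | 1.96(2) | |
| 2 | $(S,0)$ | 2.200 | 2.352 | 2.41(4) | |
| 2 | $(T,0)$ | 2.000 | 2.039 | 2.09(5) | |
| 2 | $(A,0)$ | 1.800 | 1.723 | 1.75(4) | |
| 2 | $(T,1)$ | 1.900 | 1.870 | 1.91(3) | |

The largest first-order discrepancies are those of the singlets, and the new terms remove most of them. For $\psi_{1/2}$ and $(T,1)$, the first-order values were already close and the truncated second-order values are further away. The series are expected to be asymptotic, so their values at $\epsilon=1$ are only indicative.

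## A Tadpole Sums

By (3.4) and (3.6),

$$\tau_v=-\left[1+(1-\gamma_E)\epsilon+O(\epsilon^2)\right]\sum_{s\in\mathbb Z+v}R(|s|),\qquad R(x)=\frac{\Gamma(x+1-\frac\epsilon2)}{\Gamma(x+\frac\epsilon2)}.\tag{A.1}$$

The sum is defined by analytic continuation in $\epsilon$. It telescopes, because $E(x)=\Gamma(x+1-\frac\epsilon2)/\Gamma(x-1+\frac\epsilon2)$ obeys $E(x+1)-E(x)=(2-\epsilon)R(x)$. With $t$ and $L$ as in (1.1),

$$\sum_sR(|s|)=-\frac{E(v)+E(1-v)}{2-\epsilon}=-t-\epsilon\left[\left(\tfrac12+\gamma_E-L\right)t+\tfrac12\right]+O(\epsilon^2).\tag{A.2}$$

This gives (3.7), in agreement with the free one-point function of [5].

A squared mass $M^2$ replaces $|s|$ by $\sqrt{s^2+M^2}$. To find $\tau'_v$ we therefore replace $R(|s|)$ by $R'(|s|)/2|s|$ in (A.1). Since $R'(x)=(1-\epsilon)x^{-\epsilon}\left[1+O(\epsilon/x^2)\right]$, the sum reduces to two Hurwitz zeta functions:

$$\sum_s\frac{R'(|s|)}{2|s|}=\frac{1-\epsilon}2\big[\zeta(1+\epsilon,v)+\zeta(1+\epsilon,1-v)\big]+O(\epsilon)=\frac1\epsilon-1+\gamma_E-L+O(\epsilon).\tag{A.3}$$

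Multiplying by the prefactor in (A.1) gives $\tau_v'=-1/\epsilon+L+O(\epsilon)$.

## B Two-Loop Diagram Integral

In this appendix $v=v_a$ and $u=v_b$.

### B.1 Short-Distance Terms

Define ${\rm FP}\int_0^\infty d\sigma$ as the limit of $\int_\delta^\infty d\sigma$ as $\delta\to0$, after dropping inverse powers of $\delta$ and multiples of $\log2\delta$.

After the $\theta$-integration in (3.1), our integrands take the form

$$I_\epsilon(\sigma)=a_0(\epsilon)\sigma^{-3+2\epsilon}+a_1(\epsilon)\sigma^{-1+\epsilon}+a_2(\epsilon)\sigma^{-1+2\epsilon}+\dots,$$

where the remainder is integrable uniformly for small $\epsilon$. Integrating the three displayed terms over $0<\sigma<\frac12$ by analytic continuation, we get

$$\int_0^\infty d\sigma\,I_\epsilon=\frac{2^{-\epsilon}a_1(\epsilon)}\epsilon+\frac{2^{-2\epsilon}a_2(\epsilon)}{2\epsilon}+{\rm FP}\!\int_0^\infty d\sigma\,I_0+O(\epsilon).\tag{B.1}$$

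To find $a_1$ and $a_2$, we write each propagator as $G_0$ plus its smooth part and expand around $\sigma=\theta=0$. Terms odd in $\theta$ drop out. For the singular terms, the $\theta$-integral may be extended to the real line, where

$$\int d\theta\,\frac{\{1,\ \theta^2\}}{(\sigma^2+\theta^2)^p}=\beta_p\,\sigma^{1-2p}\left\{1,\ \frac{\sigma^2}{2p-3}\right\},\qquad \beta_p=\frac{\sqrt\pi\,\Gamma(p-\frac12)}{\Gamma(p)}.$$

By power counting, only two parts of $G_v|G_u|^2$ give non-integrable terms. They are $G_0^2\cdot\frac C2(\tau_v+2\tau_u)$ and $G_0^3$.

The kernel $G_0^2$ gives $C^2\Omega\beta_D\,\sigma^{-1+\epsilon}$. Expanding the gamma functions shows that

$$2^{-\epsilon}C^2\Omega\beta_D=\frac C2\left[1+O(\epsilon^2)\right].\tag{B.2}$$

This yields the term $(\tau_v+2\tau_u)/\epsilon$ in (3.10), and also the pole in (4.2).

For $G_0^3$ we need the second order of the expansion:

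$$\begin{aligned}\sinh^D\!\sigma\;\varphi_\mu\,e^{-is\theta}G_0^3\to\frac{C^3\sigma^D}{(\sigma^2+\theta^2)^{3D/2}}\bigg[1&+\sigma^2\left(\frac D6-\frac D8+\frac{\mu^2-D^2/4}{2(D+1)}\right)\\&+\theta^2\left(\frac D8-\frac{s^2}2\right)+\dots\bigg].\end{aligned}\tag{B.3}$$

Integrating over $\theta$ gives

$$\begin{aligned}\frac{a_2}{C^3\Omega\beta_{3D/2}}&=\frac{D^2(2-D)}{12(D^2-1)}+\frac{\mu^2}{2(D+1)}-\frac{s^2}{6(D-1)}\\&=\frac{\mu^2-s^2}{2(D+1)}+\frac{1-s^2}9\,\epsilon+O(\epsilon^2).\end{aligned}\tag{B.4}$$

At $d=4$ we have $C^3\Omega\beta_3=\frac32(C/2)^2$. Inserting (B.4) into (B.1) therefore produces the second and third terms of $S_{ab}$ in (3.10).

### B.2 Resummation

The remaining finite part is evaluated at $d=4$. Put $q=e^{-2\sigma}$. Summing geometric series, we find for integer $j$

$$\sum_{s'\in\mathbb Z+u}e^{-(|s'|+|s'-j|)\sigma}=e^{-|j|\sigma}\left(|j|+\chi\right),\qquad \chi=\frac{q^u+q^{1-u}}{1-q}.\tag{B.5}$$

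This is the $j$-th Fourier mode of $(8\pi^2\sinh\sigma)^2|G_u|^2$. The spin-$s$ mode of $(8\pi^2\sinh\sigma)^3G_v|G_u|^2$ is then

$$\sum_{s'\in\mathbb Z+v}e^{-(|s'|+|s-s'|)\sigma}\left(|s-s'|+\chi\right)\equiv e^{-s\sigma}P(q).$$

We split the sum into the ranges $0<s'\leq s$, $s'>s$ and $s'<0$. For $v=0$, the term $s'=0$ belongs to the first range. With $n=s+1-v$, the three ranges give

$$\begin{aligned}P&=\left[\frac{n(n-1)}2+n\chi\right]+\left[\frac q{(1-q)^2}+\frac{\chi q}{1-q}\right]+q^{1-v}\left[\frac{n+\chi}{1-q}+\frac q{(1-q)^2}\right]\\ &=\frac{n(n-1)}2+n\sum_{\alpha\in A_2}\frac{q^\alpha}{1-q}+\sum_{\alpha\in A_3}\frac{q^{\alpha+1}}{(1-q)^2}.\end{aligned}\tag{B.6}$$

The finite part in (3.10) is

$$J(\mu)={\rm FP}\!\int_0^\infty d\sigma\,\frac{\sinh\mu\sigma}{\mu\sinh^2\sigma}\,e^{-s\sigma}P .\tag{B.7}$$

Since $P$ is bounded at large $\sigma$, this is analytic for $|{\rm Re}\,\mu|<s+2$.

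### B.3 Finite Part

In terms of $q$, the quantities we need are

$$\begin{gathered}J(s)=\frac1s\,{\rm FP}\!\int_0^1dq\,\frac{(1-q^s)P}{(1-q)^2},\qquad \frac{\partial J}{\partial\mu^2}\bigg|_{\mu=s}=\frac{Y-J(s)}{2s^2},\\ Y=-\frac12\,{\rm FP}\!\int_0^1dq\,\log q\,\frac{(1+q^s)P}{(1-q)^2}.\end{gathered}\tag{B.8}$$

It is convenient to use the cutoff $1-q>\delta'$ instead, dropping inverse powers and logarithms of $\delta'$. Call this prescription ${\rm FP}'$. As integrals over $z=2\sigma$, both $J(s)$ and $Y$ have integrands of the form $6z^{-3}+O(z^{-1})$. Since $z^{-2}=(1-q)^{-2}-(1-q)^{-1}+\frac1{12}+O(1-q)$, we have ${\rm FP}={\rm FP}'-\frac14$ for both quantities.

The ${\rm FP}'$ integral of $q^\alpha(1-q)^{-k-1}$ is the constant term at $x=0$ of the Euler beta function $B(\alpha+1,x-k)$. Indeed, the two prescriptions agree on each power of $1-q$. Thus

$${\rm FP}'\!\int_0^1\frac{q^\alpha\,dq}{(1-q)^{k+1}}=(-1)^k\binom\alpha k\left(H_k-H_{\alpha-k}\right).\tag{B.9}$$

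Using $H_\alpha=H_{\alpha-1}+1/\alpha$, the three cases that occur are

$$\begin{aligned}{\rm FP}'\!\int_0^1\frac{q^\alpha\,dq}{(1-q)^2}&=h_1(\alpha)-\alpha-1,\\ {\rm FP}'\!\int_0^1\frac{q^\alpha\,dq}{(1-q)^3}&=h_2(\alpha)+\frac{3\alpha^2}4+\frac\alpha4-\frac12,\\ {\rm FP}'\!\int_0^1\frac{q^{\alpha+1}\,dq}{(1-q)^4}&=h_3(\alpha)-\frac{11\alpha^3}{36}-\frac{\alpha^2}3+\frac{5\alpha}{36}+\frac16.\end{aligned}\tag{B.10}$$

Comparing (B.6) with (1.4), we see that

$$\hat F(x)\equiv{\rm FP}'\!\int_0^1dq\,\frac{q^xP}{(1-q)^2}=F(x)+\Pi(x).$$

Here $\Pi$ collects the polynomial terms of (B.10). It is a cubic with leading coefficient $-\frac{11}6$. Equation (B.8) becomes

$$J(s)=-\frac14-\frac{\hat F(s)-\hat F(0)}s,\qquad Y=-\frac14-\frac{\hat F'(s)+\hat F'(0)}2 .\tag{B.11}$$

The polynomial part follows from the sums

$$\sum_{A_2}\alpha=2-v,\qquad \sum_{A_3}\alpha=3-3v,\qquad \sum_{A_3}\alpha^2=3-4v+3v^2+4u(u-1),$$

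which give

$$\begin{aligned}-\frac{\Pi(s)-\Pi(0)}s&=\frac{s^2}{12}-\frac{3s}4+\frac{7v^2}4-\frac{11v}{12}+\frac16+\frac{11}3u(u-1),\\ \frac{\Pi(s)-\Pi(0)}s-\frac{\Pi'(s)+\Pi'(0)}2&=\frac{11}{12}s^2 .\end{aligned}\tag{B.12}$$

Substituting into (B.11) yields $J(s)+\frac{1-s^2}{12}=W$ and $(Y-J(s))/2s^2=V+\frac{11}{24}$. This completes the derivation of (3.10).
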